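\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Bdy}{\mathrm{Bdry}}
\newcommand{\Ex}{\mathsf{E}}

\begin{document}

\title{A short proof of the strict Kneser--Poulsen inequalities for large radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorbovickis proved that a non-congruent expansion of a finite configuration in $\bbE^n$ strictly increases the volume of the union, and strictly decreases the volume of the intersection, of sufficiently large equal balls centered at its points. We give a short proof of this theorem.

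The main step is to show that the mean width of the convex hull increases strictly. The original argument obtains this from the rigidity theory of polytopes. We deduce it from the classical non-strict inequality by adding a single point to a configuration in $\bbE^{2n}$. One computation in polar coordinates then handles unions, intersections and their boundaries.
\end{abstract}

\section{Introduction}

\subsection{Notation}
A \emph{configuration} in $\bbE^n$, $n\ge1$, is a list $\bfp=(\bfp_1,\dots,\bfp_N)$ of points, not necessarily distinct. A configuration $\bfq=(\bfq_1,\dots,\bfq_N)$ is an \emph{expansion} of $\bfp$ if $|\bfp_i-\bfp_j|\le|\bfq_i-\bfq_j|$ for all $i,j$. When all of these are equalities, the configurations are \emph{congruent}. Writing $B_n(x,r)$ for the closed ball with center $x$ and radius $r$, we put
$$
U(\bfp,r)=\bigcup_{i=1}^N B_n(\bfp_i,r),\qquad I(\bfp,r)=\bigcap_{i=1}^N B_n(\bfp_i,r).
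$$
The symbols $\Vol_k$ and $\Bdy$ stand for $k$-dimensional volume and boundary. Let $\delta_n=\Vol_n[B_n(0,1)]$, and let $\sigma$ be the surface measure on the unit sphere $S^{n-1}$ (the counting measure if $n=1$), so that $\sigma(S^{n-1})=n\delta_n$.

\subsection{The Kneser--Poulsen conjecture and earlier results}
For balls of equal radii the conjecture reads as follows. Its first half is due to Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser}; for the second see Klee and Wagon~\cite{KleeWagon}.

\begin{conjecture}\label{KP}
Let $\bfq$ be an expansion of $\bfp$ in $\bbE^n$. Then for every $r>0$,
\begin{equation}\label{KPeq}
\Vol_n[U(\bfp,r)]\le\Vol_n[U(\bfq,r)],\qquad
\Vol_n[I(\bfp,r)]\ge\Vol_n[I(\bfq,r)].
\end{equation}
\end{conjecture}

Csik\'os~\cite{Csikos98,Csikos01} established these inequalities for expansions that can be carried out continuously, and Bezdek and Connelly~\cite{BezdekConnelly} established them for $n=2$ and for $N\le n+3$. The last bound was recently raised to $n+4$ by Wu and Peng~\cite{WuPeng} and to $n+5$ by Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}. All of these results allow unequal radii. More background can be found in the survey~\cite{BLN}.

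\subsection{Main results}
Our purpose is to give a simple proof of the main theorem of~\cite{Gorb}, which places no restriction on the dimension, the number of points or the expansion.

\begin{theorem}[Gorbovickis]\label{main}
For every expansion $\bfq$ of a configuration $\bfp$ in $\bbE^n$ there is $r_0>0$ such that both inequalities~\eqref{KPeq} hold for all $r\ge r_0$, and both are strict unless $\bfp$ and $\bfq$ are congruent.
\end{theorem}

As in~\cite{Gorb}, the volumes are compared through the quantity
$$
M_n(\bfp)=\int_{S^{n-1}}\max_i\,\langle\bfp_i,u\rangle\,d\sigma(u),
$$
a constant multiple of the mean width of the convex hull of $\bfp$. We use two classical facts. The first is the inequality of Sudakov~\cite{Sudakov}, also proved by Alexander~\cite{Alexander} and by Capoyleas and Pach~\cite{CapPach}. The second is the one-point case of the extension theorem of Kirszbraun~\cite{Kirszbraun}.

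\begin{theorem}[Sudakov]\label{Sud}
If $\bfq$ is an expansion of $\bfp$ in $\bbE^n$, then $M_n(\bfp)\le M_n(\bfq)$.
\end{theorem}

\begin{theorem}[Kirszbraun]\label{Kir}
If $\bfq$ is an expansion of $\bfp$ in $\bbE^n$, then for every $b\in\bbE^n$ there is $c\in\bbE^n$ with $|c-\bfp_i|\le|b-\bfq_i|$ for all $i$.
\end{theorem}

Each has a one-paragraph proof, which we recall in Section~\ref{classical} to keep the paper self-contained. The difficulty in Theorem~\ref{main} is to exclude equality in Theorem~\ref{Sud}:

\begin{theorem}[Gorbovickis]\label{strict}
If $\bfq$ is an expansion of $\bfp$ in $\bbE^n$ and is not congruent to $\bfp$, then $M_n(\bfp)<M_n(\bfq)$.
\end{theorem}

The proof in~\cite{Gorb} follows the convex hull along a motion in a higher-dimensional space. Besides Theorem~\ref{Sud}, it uses Alexander's formula for the derivative of the mean width of a polytope, a form of Cauchy's arm lemma, and a rigidity theorem of Whiteley. The new part of the present paper is the proof in Section~\ref{width}, which replaces the motion and these three tools by one application of Theorem~\ref{Kir}.

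The passage from mean width to volume is given by the next statement.

\begin{proposition}\label{asym}
For every configuration $\bfp$ in $\bbE^n$, as $r\to\infty$,
\begin{align*}
\Vol_n[U(\bfp,r)]&=\delta_nr^n+M_n(\bfp)r^{n-1}+O(r^{n-2}),\\
\Vol_n[I(\bfp,r)]&=\delta_nr^n-M_n(\bfp)r^{n-1}+O(r^{n-2}).
\end{align*}
\end{proposition}

These expansions are known. The two leading terms were found in~\cite{CapPach} for unions. For intersections they were found in~\cite{Gorb}, using the analyticity of volumes of truncated Voronoi regions and a change of dimension. Csik\'os~\cite{Csikos17} later obtained finer expansions for general Boolean expressions of balls. We verify both formulas directly in Section~\ref{volumes}.

\begin{proof}[Proof of Theorem~\ref{main}]
Congruent configurations give equal volumes. Otherwise $m=M_n(\bfq)-M_n(\bfp)$ is positive by Theorem~\ref{strict}. By Proposition~\ref{asym}, each of the differences
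$$
\Vol_n[U(\bfq,r)]-\Vol_n[U(\bfp,r)],\qquad \Vol_n[I(\bfp,r)]-\Vol_n[I(\bfq,r)]
$$
equals $mr^{n-1}+O(r^{n-2})$, and so is positive for all large $r$.
\end{proof}

\subsection{Inequalities for the volume of the boundary}
The computation in Section~\ref{volumes} also recovers the companion theorem of~\cite{Gorb}.

\begin{theorem}[Gorbovickis]\label{boundary}
Let $\bfq$ be an expansion of $\bfp$ in $\bbE^n$, $n\ge2$. For all sufficiently large $r$,
\begin{align*}
\Vol_{n-1}[\Bdy\,U(\bfp,r)]&\le\Vol_{n-1}[\Bdy\,U(\bfq,r)],\\
\Vol_{n-1}[\Bdy\,I(\bfp,r)]&\ge\Vol_{n-1}[\Bdy\,I(\bfq,r)],
\end{align*}
and both inequalities are strict unless $\bfp$ and $\bfq$ are congruent.
\end{theorem}

\section{Strict monotonicity of the mean width}\label{width}

It is convenient to normalize the mean width as
$$
w(\bfp)=\Ex\max_i\,\langle\bfp_i,g\rangle,
$$
where $g$ is a standard Gaussian vector in the ambient space and $\Ex$ denotes expectation. By polar coordinates, in each dimension $n$ the functional $w$ is a positive constant multiple of $M_n$. Adding a point of the convex hull to a configuration does not change $w$. Adding a point outside the convex hull increases $w$ strictly, because by separation the maximum increases on a nonempty open set of vectors $g$.

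Let $\bfp\oplus\bfq$ denote the configuration of the $N$ points $(\bfp_i,\bfq_i)$ in $\bbE^n\times\bbE^n$. The sum of two independent copies of $g$ is distributed as $\sqrt2\,g$, so $w(\bfp\oplus\bfp)=\sqrt2\,w(\bfp)$.

\begin{proof}[Proof of Theorem~\ref{strict}]
Some distance increases strictly, say $|\bfp_1-\bfp_2|<|\bfq_1-\bfq_2|$. For $t\in[0,1]$ put
$$
a=(1-t)\bfp_1+t\bfp_2,\qquad b=(1-t)\bfq_1+t\bfq_2 .
$$
For each $i$, the difference $|b-\bfq_i|^2-|a-\bfp_i|^2$ is a quadratic polynomial in $t$ with leading coefficient $|\bfq_1-\bfq_2|^2-|\bfp_1-\bfp_2|^2\ne0$. Fix $t\in[0,1]$ that is a root of none of these $N$ polynomials. By Theorem~\ref{Kir} there is $c\in\bbE^n$ with
\begin{equation}\label{c}
|c-\bfp_i|\le|b-\bfq_i|\qquad\text{for all } i.
\end{equation}
We may assume that $c\ne a$. Indeed, if $c=a$, then all the inequalities~\eqref{c} are strict by the choice of $t$, and $c$ can be moved slightly.

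Now add the point $(a,c)$ to $\bfp\oplus\bfp$ and the point $(a,b)$ to $\bfp\oplus\bfq$, and call the resulting configurations $P$ and $Q$. Since $\bfq$ is an expansion of $\bfp$ and~\eqref{c} holds, $Q$ is an expansion of $P$. Also, $\bfq\oplus\bfq$ is an expansion of $\bfp\oplus\bfq$. The point $(a,c)$ is off the diagonal $\{(x,x):x\in\bbE^n\}$, so it lies outside the convex hull of $\bfp\oplus\bfp$. The point $(a,b)$ is on the segment from $(\bfp_1,\bfq_1)$ to $(\bfp_2,\bfq_2)$, so it lies in the convex hull of $\bfp\oplus\bfq$. Applying Theorem~\ref{Sud} twice in $\bbE^{2n}$, we obtain
\[
w(\bfp\oplus\bfp)<w(P)\le w(Q)=w(\bfp\oplus\bfq)\le w(\bfq\oplus\bfq).
\]
Division by $\sqrt2$ gives $w(\bfp)<w(\bfq)$.
\end{proof}

\begin{remark}
Up to scale, $\bfp\oplus\bfq$ is the midpoint of the standard motion $(\sqrt{1-t}\,\bfp_i,\sqrt t\,\bfq_i)$, versions of which are used in~\cite{Alexander,BezdekConnelly,Gorb}. Kirszbraun's theorem has also been used before to enlarge a pair of configurations, for example by Csik\'os and Horv\'ath~\cite{CsikosHorvath} in the proof of a non-strict inequality for perimeters of convex hulls of disks.
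\end{remark}

\section{Asymptotics of the volume functions}\label{volumes}

\begin{proof}[Proof of Proposition~\ref{asym}]
Let $r>R=\max_i|\bfp_i|$, so that the origin is interior to all the balls. For $u\in S^{n-1}$ and $\rho\ge0$, the point $\rho u$ lies in $B_n(\bfp_i,r)$ exactly when
$$
\rho\le\langle\bfp_i,u\rangle+s_i(u),\qquad\text{where}\quad s_i(u)=\sqrt{r^2-|\bfp_i|^2+\langle\bfp_i,u\rangle^2}.
$$
Note that $r-R^2/r\le s_i(u)\le r$. Put $h(u)=\max_i\langle\bfp_i,u\rangle$. Taking the maximum and the minimum over $i$, we see that $U(\bfp,r)$ and $I(\bfp,r)$ are star-shaped about the origin, with radial functions
\begin{equation}\label{radial}
\rho_+(u)=r+h(u)+O(1/r),\qquad \rho_-(u)=r-h(-u)+O(1/r)
\end{equation}
respectively, uniformly in $u$. Both $h(u)$ and $h(-u)$ have integral $M_n(\bfp)$, so the two volumes are
\[
\frac1n\int_{S^{n-1}}\rho_\pm^n\,d\sigma=\delta_nr^n\pm M_n(\bfp)r^{n-1}+O(r^{n-2}).\qedhere
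\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{boundary}]
Keep the notation above. The two boundaries are the radial graphs $\{\rho_\pm(u)u: u\in S^{n-1}\}$. The intersections of distinct spheres $\Bdy\,B_n(\bfp_i,r)$, and their radial projections to $S^{n-1}$, have zero $(n-1)$-dimensional volume. Near any other point, the boundary coincides with one of these spheres, and its unit normal $\nu=(\rho_\pm(u)u-\bfp_i)/r$ satisfies $\langle\nu,u\rangle=s_i(u)/r=1+O(r^{-2})$. By~\eqref{radial}, the volumes of the boundaries are therefore
$$
\int_{S^{n-1}}\frac{\rho_\pm^{n-1}}{\langle\nu,u\rangle}\,d\sigma
=n\delta_nr^{n-1}\pm(n-1)M_n(\bfp)r^{n-2}+O(r^{n-3}).
$$
Now apply Theorem~\ref{strict} as in the proof of Theorem~\ref{main}.
\end{proof}

\section{Proofs of the two classical theorems}\label{classical}

The arguments in this section are not new. The first is Gaussian interpolation in the form given by Chatterjee~\cite{Chatterjee}, and the second is a version of the usual minimax argument (compare~\cite{Schoenberg}). Both rest on the identity
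\begin{equation}\label{variance}
\sum_i\lambda_i|x-\bfp_i|^2=\Bigl|x-\sum_i\lambda_i\bfp_i\Bigr|^2+\sum_{i<j}\lambda_i\lambda_j|\bfp_i-\bfp_j|^2,
\end{equation}
valid for any configuration $\bfp$, any point $x$ and any weights with $\sum_i\lambda_i=1$.

\begin{proof}[Proof of Theorem~\ref{Sud}]
For $\beta>0$ and $z\in\mathbb{R}^N$ let $F(z)=\beta^{-1}\log\sum_ie^{\beta z_i}$, so that $0\le F(z)-\max_iz_i\le\beta^{-1}\log N$. The functions $\lambda_i=\partial_iF$ are positive and sum to $1$. Moreover, $\partial_i^2F=\beta(\lambda_i-\lambda_i^2)$, and $\partial_i\partial_jF=-\beta\lambda_i\lambda_j$ for $i\ne j$. Let $g,g'$ be independent standard Gaussian vectors in $\bbE^n$, and put
$$
Z_i(t)=\sqrt{1-t}\,\langle\bfp_i,g\rangle+\sqrt t\,\langle\bfq_i,g'\rangle .
$$
For $0<t<1$, Gaussian integration by parts and then~\eqref{variance} with $x=0$ give
\begin{align*}
\frac{d}{dt}\Ex F(Z(t))
&=\frac12\sum_{i,j}\bigl(\langle\bfq_i,\bfq_j\rangle-\langle\bfp_i,\bfp_j\rangle\bigr)\,\Ex\bigl[(\partial_i\partial_jF)(Z(t))\bigr]\\
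&=\frac\beta2\sum_{i<j}\bigl(|\bfq_i-\bfq_j|^2-|\bfp_i-\bfp_j|^2\bigr)\,\Ex\bigl[(\lambda_i\lambda_j)(Z(t))\bigr]\ge0.
\end{align*}
Hence $\Ex F(Z(0))\le\Ex F(Z(1))$. Letting $\beta\to\infty$, we get $w(\bfp)\le w(\bfq)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kir}]
The continuous function $f(x)=\max_i(|x-\bfp_i|^2-|b-\bfq_i|^2)$ tends to infinity with $|x|$, so it attains its minimum at some point $c$. Let $J$ be the set of indices attaining the maximum in $f(c)$. Then $c$ lies in the convex hull of $\{\bfp_i:i\in J\}$. Otherwise some vector $v$ would satisfy $\langle v,\bfp_i-c\rangle>0$ for all $i\in J$, and $f(c+\varepsilon v)<f(c)$ for small $\varepsilon>0$. Write $c=\sum_i\lambda_i\bfp_i$ with nonnegative weights that sum to $1$ and vanish outside $J$. By~\eqref{variance},
\begin{align*}
f(c)&=\sum_i\lambda_i|c-\bfp_i|^2-\sum_i\lambda_i|b-\bfq_i|^2\\
&\le\sum_{i<j}\lambda_i\lambda_j\bigl(|\bfp_i-\bfp_j|^2-|\bfq_i-\bfq_j|^2\bigr)\le0.\qedhere
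\end{align*}
\end{proof}

\end{document}
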